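# Full one order superconvergence for finite elements of any degree in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A full one order superconvergence result, valid up to the boundary, is proved for conforming, nonconforming and mixed finite elements on uniform refinements of an arbitrary simplicial mesh. A local postprocessing raises the order of the discrete gradient or Hessian from $h^s$ to $h^{s+1}|\ln h|^{1/2}$. The result covers the Crouzeix–Raviart and Morley elements in any dimension, the Lagrange and Raviart–Thomas elements of any degree in any dimension, and the Hellan–Herrmann–Johnson elements of any degree. The main idea is to expand the error into a periodic part and exponentially decaying layers, so that no supercloseness to a canonical interpolation is needed. Such supercloseness is shown to fail for the lowest order Raviart–Thomas element on the standard tetrahedral mesh.

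## 1. Introduction

On translation invariant meshes, superconvergence of conforming elements of any degree is well understood in interior subdomains, see [9, 14, 22, 24]. Results up to the boundary are much more restricted on simplicial meshes. They rest on the supercloseness of the discrete solution to a canonical interpolation, which is proved by identities special to each element. This was done for linear and quadratic Lagrange elements [6, 11, 17] and for the two lowest Raviart–Thomas (RT) elements on triangles [5, 10, 19]. For the Crouzeix–Raviart (CR) and Morley elements in the plane, a gain of half an order was obtained in [16]. Hu, Ma and Ma [15] proved the gain of a full order, up to $|\ln h|^{1/2}$, by way of the RT and Hellan–Herrmann–Johnson (HHJ) elements.

This approach meets three obstacles. The Lagrange interpolation is not superclose on triangles from degree three on [18]. The planar arguments do not cover tetrahedra, and the lack of any analysis for the tetrahedral CR element is pointed out in [20]. Finally, even in the plane, the postprocessing of [15] loses accuracy on refinements of a general initial mesh [15, Tables 2 and 3]. The recent smoothing method of [21] applies to high degrees in three dimensions, but its bound $O(h^{k+1})+\varepsilon\,O(h^k)$ gives no higher order for a fixed number of steps.

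In this paper, it is proved that the gain of a full order requires no special identity. It follows from stability, consistency and a patch test. Let $\sigma_h$ be a finite element approximation of order $h^s$ to $D^mu$, where $(-\Delta)^mu=f$, on uniform refinements of any simplicial mesh in $\mathbb R^d$. A linear operator $R_h$ with patches of bounded size is constructed such that
$$
\|D^mu-R_h\sigma_h\|_{\Omega}\le Ch^{s+1}\big(|u|_{m+s+1,p,\Omega}+|\ln h|^{1/2}|u|_{m+s,\infty,\Omega}\big). \tag{1.1}
$$
One may take $p=2$ whenever the degrees of freedom are bounded on $H^{m+s+1}$. For $p>2$, the same bound holds for a second operator, which only fits polynomials to averages of $\sigma_h$ and does not depend on the element. In their local form, the estimates are uniform over all shape-regular initial meshes, so they also apply to corner singularities. Only constant coefficients and Dirichlet conditions are treated, and the logarithm is not claimed to be necessary.

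The main ingredient is a global expansion of the error. Periodic cell problems for finite element errors were used by Babuška, Strouboulis and coworkers in the interior [4], and in a computer-based study near the boundary [3]. Exponentially decaying layers with nonzero tails are familiar from homogenization [1]. The new step is to join the layers of all facets of the initial mesh with a remainder that is a full order smaller. It rests on two cancellation lemmas, the first of which extends the cancellation of boundary terms in [15, 19].

Section 2 fixes the notation and the assumptions. Section 3 proves the expansion, and Section 4 proves the superconvergence results. Section 5 verifies the assumptions for the individual elements and treats graded meshes. Section 6 gives the three-dimensional counterexample to supercloseness.

## 2. Notation

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz polytope. Write $|\cdot|_{j,p,D}$ for Sobolev seminorms, omitting $p=2$, and $\|\cdot\|_D$, $(\cdot,\cdot)_D$ for the $L^2$ norm and inner product. Let $P_j$ be the polynomials of degree at most $j$ and $\mathbb S$ the symmetric tensors of order $m$. A facet is a face of codimension one.

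### 2.1. Meshes

Let $\mathcal T_H$ be a conforming, shape-regular simplicial mesh of $\Omega$, not necessarily quasi-uniform, and let $N$ be an integer. For $T\in\mathcal T_H$, put $H_T=\operatorname{diam}T$ and $h_T=H_T/N$. Let $\Lambda_T$ be the lattice generated by the edge vectors of $T$ divided by $N$.

The computational mesh $\mathcal T_h$ is a conforming, shape-regular simplicial refinement of $\mathcal T_H$ with the following property: *its elements in each $T$ have diameter comparable to $h_T$ and belong to a $\Lambda_T$-periodic triangulation $\mathcal T_T$ of $\mathbb R^d$.* Repeated red refinement in the plane and Freudenthal's refinement in any dimension [7] are examples. For a function $g$, let $\bar g$ be its mean on each element $K\in\mathcal T_h$, and put $h_K=\operatorname{diam}K$.

The constants in $\lesssim$ and $\approx$, and those denoted by $c,C>0$, depend only on $d$, $p$, the method, and the regularity constants of the meshes. They do not depend on $N$ or on the number of elements of $\mathcal T_H$. Throughout, $N$ exceeds a sufficiently large constant.

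Let $\lambda_0,\dots,\lambda_d$ be the barycentric coordinates of $T$. Each facet of $T$ contains a full period of its hyperplane, so the hyperplanes $N\lambda_i\in\mathbb Z$ cut no element of $\mathcal T_T$. The parallelotopes $\{k_i\le N\lambda_i\le k_i+1,\ 1\le i\le d\}$, $k_i\in\mathbb Z$, are called *cells*. Each cell is a union of elements and a fundamental domain of $\Lambda_T$.

### 2.2. The class of methods

Fix integers $r>m\ge1$, put $s=r-m$, and fix $p\in[2,\infty]$. Suppose that the solution of $(-\Delta)^mu=f$ satisfies
$$u\in H_0^m(\Omega)\cap W^{r+1,p}(\Omega)\cap W^{r,\infty}(\Omega).$$
A method is described by degrees of freedom and a discrete derivative, in the spirit of [12].

Each subsimplex of the mesh carries a bounded number of degrees of freedom, which are point values or normalized moments of derivatives. A *vector* $w$ assigns a number to each of them, and $Iv$ is the vector of a function $v$. Let $|w|_K$ be the Euclidean norm of the entries on the subsimplices of $K$, where entries of derivative order $j$ are multiplied by $h_K^j$. The same notation is used for facets and for unions of elements.

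The space $V_h$ consists of the vectors whose entries on each boundary subsimplex lie in a prescribed subspace, usually $\{0\}$. This subspace is the same for translates within the relative interior of a facet of $\mathcal T_H$.

Two linear maps with values in $L^2(\Omega;\mathbb S)$ are given: the discrete derivative $w\mapsto Gw$ and the consistency error $v\mapsto\Phi v$. On $K$, they depend only on the entries of $w$ on $K$ and on $v|_K$, respectively. The maps $I$, $G$ and $\Phi$ commute with translations. The method yields $u_h\in V_h$, and $\sigma_h=Gu_h$. The assumptions are as follows.

**(A1) Consistency.** For $q\in P_{r-1}$, $GIq=D^mq$ and $\Phi q=0$. Moreover,
$$|Iv|_K+h_K^{m-d/2}\|\Phi v\|_K\lesssim\sum_{j=0}^{r+1}h_K^{j-d/p}|v|_{j,p,K}.$$

**(A2) Stability.** It holds that
$$h_K^{m-d/2}\|Gw\|_K\approx\min_{q\in P_{m-1}}|w-Iq|_K .$$
If $w\in V_h$ and $K$ has a facet on $\partial\Omega$, the minimum can be replaced by $|w|_K$. For $q\in P_{m-1}$ and any facet $e$ of $K$, $|q|_{0,\infty,K}\lesssim|Iq|_e$.

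**(A3) Error equation.** $Iu\in V_h$, and $(G(Iu-u_h),Gw)=(\Phi u,Gw)$ for all $w\in V_h$.

**(A4) Patch test.** On each $\mathcal T_T$, the fields $Gw$, $\Phi q$ and $D^mq-GIq$ have mean zero over a cell, for all $\Lambda_T$-periodic $w$ and all $q\in P_r$.

The last two fields in (A4) are periodic by (A1), since a translation changes $q$ by an element of $P_{r-1}$. All estimates are expressed through
$$
\mathcal E(u)^2=\sum_{T\in\mathcal T_H}h_T^{2s+2}\Big(|T|^{1-2/p}|u|_{r+1,p,T}^2+H_T^{d-2}\,(\ln N)\,|u|_{r,\infty,T}^2\Big). \tag{2.1}
$$
For a fixed $\mathcal T_H$, $\mathcal E(u)$ is bounded by the right-hand side of (1.1).

## 3. Expansion of the error

### 3.1. A model mesh for each facet

Fix a facet $F$ of $\mathcal T_H$ with adjacent simplices $T^\pm$. In Subsections 3.1–3.3, lengths are scaled so that $h_{T^+}=1$. Let $x_n$ be the signed distance from the hyperplane $\Gamma$ of $F$, positive on $T^+$. The *model mesh* equals $\mathcal T_{T^\pm}$ on $\{\pm x_n>0\}$. It is conforming by periodicity. If $F\subset\partial\Omega$, only the upper half is present, and a vector is called *admissible* if it satisfies the boundary condition on $\Gamma$. If $F$ is interior, every vector is admissible.

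Take a vertex of $F$ as the origin. Let $Nt_1,\dots,Nt_{d-1}$ be the edges of $F$ from this vertex, and let $Nt_\pm$ be the remaining edge of $T^\pm$ from it. Introduce coordinates by
$$x=\sum_{i<d}y_it_i+|y_d|\,t_\pm\qquad\text{for }\pm y_d\ge0 .$$
The unit cubes in $y$ are cells $Q_{\nu,k}$, with $(\nu,k)\in\mathbb Z^{d-1}\times\mathbb Z$. Define the layers $Z_k=\{k<y_d<k+1\}$ and the column $Y=\{0<y_i<1,\ i<d\}$. A *box* is a union of boundedly many cells that is rectangular in $y$.

Let $\tau^\nu$ be the shift $v\mapsto v(\cdot+\sum_i\nu_it_i)$, acting also on vectors, and put $\delta_i=\tau^{e_i}-1$ for $i<d$. Here *periodic* means invariant under all $\tau^\nu$. Summation over shifts turns finitely supported vectors into exactly the periodic vectors that vanish for large $|y_d|$. Hence testing a periodic field with the former is equivalent to testing it over $Y$ with the latter.

**Lemma 3.1.** *Let $B$ be a box, and let $B'$ be its enlargement by one cell in each tangential direction. For any vector $w$ the following hold.*

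(a) *There is $q\in P_{m-1}$ with $|w-Iq|_B\lesssim\|Gw\|_{B}$. If $w$ is periodic, $q$ can be taken as a polynomial in $x_n$.*

(b) *There are $q\in P_m$ and a periodic vector $v$ with $|w-Iq-v|_B\lesssim\sum_{i<d}\|G\delta_iw\|_{B'}$.*

*If $F\subset\partial\Omega$, $B$ touches $\Gamma$ and $w$ is admissible, one can take $q=0$ in both parts and $v$ admissible.*

*Proof.* Assumption (A2) gives a polynomial on each element. It also bounds the difference of two such polynomials across a common facet. A chain of elements then proves the first claim of (a). In the boundary case, start the chain with $q=0$ at $\Gamma$.

If $w$ is periodic, apply this on $B'$. Then $I\delta_iq=\delta_i(Iq-w)$, so $\delta_iq=O(\|Gw\|_{B})$ on $B$. The common kernel of the $\delta_i$ in $P_{m-1}$ consists of polynomials in $x_n$. Equivalence of norms in finite dimensions completes (a).

For (b), denote the sum by $\epsilon$ and choose $q_i\in P_{m-1}$ with $|\delta_iw-Iq_i|_{B'}\lesssim\epsilon$. Since differences commute, $\delta_iq_j-\delta_jq_i=O(\epsilon)$ on $B$. Any family in $P_{m-1}$ with $\delta_iq_j=\delta_jq_i$ has the form $q_i=\delta_iq$ with $q\in P_m$. Indeed, replacing powers by falling factorials reduces this to the same statement for partial derivatives. Thus, by finite dimensionality, there is $q\in P_m$ with $\delta_iq-q_i=O(\epsilon)$, and so $|\delta_i(w-Iq)|_{B}\lesssim\epsilon$.

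Now let $v$ be a periodic vector that agrees with $w-Iq$ on one subsimplex of $B$ from each class of translates. This proves (b). In the boundary case, take $q_i=q=0$. ∎

Consider periodic fields $J$ with
$$
\|J\|_{Q_{\nu,k}}\lesssim1\ \text{ on all cells},\qquad\Big|\int_{Y\cap\{0<\pm y_d<k\}}J\,dx\Big|\lesssim1\ \text{ for all integers }k\ge1. \tag{3.1}
$$
The next lemma shows that such a field, if it is in equilibrium, can be cut at any layer.

**Lemma 3.2.** *Let $J$ be a periodic field on the upper half space that satisfies (3.1). Suppose that $(J,Gw)=0$ for all finitely supported $w$ that vanish on $\Gamma$. Then for each $k\ge0$ there is a periodic field $\Theta_k$, supported in $Z_k$, such that $\|\Theta_k\|_{Y}\lesssim1$ and*
$$(J,Gw)_{\{y_d>k\}}=(\Theta_k,Gw)\qquad\text{for all finitely supported }w.$$
*The same holds on the lower half space.*

*Proof.* For periodic $w$ that vanish for large $y_d$, put $\ell_k(w)=(J,Gw)_{Y\cap\{y_d>k\}}$. By the hypothesis, $\ell_k(w)$ depends only on the entries of $w$ on the plane $y_d=k$. So $\ell_k$ extends to all periodic vectors, with
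$$|\ell_k(w)|\lesssim|w|_{Q_{0,k}},\qquad \ell_0(w)-\ell_k(w)=(J,Gw)_{Y\cap\{0<y_d<k\}}.$$
For $j<m$, $GIy_d^j=0$, so $a_j=\ell_k(Iy_d^j)$ does not depend on $k$. Since $GIy_d^m$ is constant, (3.1) shows that $\ell_k(Iy_d^m)$ is bounded in $k$. The left-hand side of
$$\ell_k\big(I(y_d-k)^m\big)=\ell_k(Iy_d^m)+\sum_{j<m}\binom mj(-k)^{m-j}a_j$$
is bounded as well. Hence all $a_j$ vanish. Lemma 3.1(a) now gives $|\ell_k(w)|\lesssim\|Gw\|_{Q_{0,k}}$, and the Riesz theorem yields $\Theta_k$. ∎

### 3.2. Correctors

Let $q\in P_r$ with $|D^rq|\le1$, so that $\|\Phi q\|_K\lesssim1$ by (A1). The *cell corrector* $\chi_T$ is a $\Lambda_T$-periodic vector on $\mathcal T_T$ such that, on a cell $Q$,
$$(\Phi q-G\chi_T,Gw)_Q=0\qquad\text{for all $\Lambda_T$-periodic }w. \tag{3.2}$$
The field $G\chi_T$ is an orthogonal projection of $\Phi q$, so it is unique and bounded. After subtracting the vector of a constant function, one has $|\chi_T|_K\lesssim1$. This follows from the proof of Lemma 3.1(a) with all $d$ lattice directions.

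**Lemma 3.3.** *There is a periodic admissible vector $\chi_F$, with $G\chi_F$ linear in $D^rq$, that has the following properties.*

(i) *The field $J=\Phi q-G\chi_F$ satisfies (3.1), and $(J,Gw)=0$ for all finitely supported admissible $w$.*

(ii) *On the side of $T^\pm$, $\|G\chi_F-G\chi_{T^\pm}\|_{Q_{\nu,k}}\lesssim e^{-c|k|}$.*

(iii) *$\chi_F=b+I\psi$, where $b$ is admissible and $|b|_K\lesssim1$. The function $\psi=\psi(x_n)$ is smooth, vanishes for $|y_d|\le1$, and is a polynomial of degree less than $m$ on each of the sets $\pm y_d\ge2$. Moreover, $|\psi^{(j)}|\lesssim|x_n|^{m-1-j}$ for $j\le r+1$.*

*Proof.* By (3.2) and (A4), Lemma 3.2 applies to $\Phi q-G\chi_{T^\pm}$ on each half space. Let $\chi^0$ vanish on $\Gamma$ and equal $\chi_{T^\pm}$ elsewhere. Then $G\chi^0=G\chi_{T^\pm}$ for $|y_d|>1$. Lemma 3.2 with $k=0$ therefore gives a periodic field $X$, supported in $|y_d|\le1$, such that $\|X\|_Y\lesssim1$ and
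$$(\Phi q-G\chi^0,Gw)=(X,Gw)\qquad\text{for all finitely supported }w.$$

The fields $Gw\in L^2(Y)$ with $w$ periodic and admissible form a closed subspace. Indeed, if $Gw_j$ converges, Lemma 3.1(a) makes $w_j$ locally bounded, after subtracting polynomials in $x_n$ when $F$ is interior. A subsequence then converges entrywise. Let $G\zeta$ be the orthogonal projection of $X$ onto this subspace, normalized so that $|\zeta|_K\lesssim1$ for $|y_d|\le2$. Put $\chi_F=\chi^0+\zeta$. The orthogonality in (i) holds by construction.

For $k\ge1$, let $A_k=\|G\zeta\|^2_{Y\cap\{y_d>k\}}$, and choose a polynomial $q_k(x_n)$ of degree less than $m$ with $|\zeta-Iq_k|_{Q_{0,k}}\lesssim\|G\zeta\|_{Q_{0,k}}$. Let $w$ equal $\zeta-Iq_k$ on the subsimplices contained in $\{y_d\ge k+1\}$, and zero elsewhere. Then $(G\zeta,Gw)_Y=(X,Gw)_Y=0$, and hence
$$A_{k+1}=-(G\zeta,Gw)_{Q_{0,k}}\le C(A_k-A_{k+1}).$$
Thus $A_k$ decays geometrically. The lower half is treated in the same way. This proves (ii), and (3.1) follows from (ii) and (A4).

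By (A2), $q_{k+1}-q_k=O(e^{-ck})$ on $Z_k$. So the $q_k$ converge exponentially to a polynomial $q^+$ with bounded coefficients, and $\zeta-Iq^+$ is bounded on the upper half space. Define $q^-$ likewise. Let $\psi$ be $q^\pm$ times a smooth cutoff that rises from $0$ to $1$ in $1\le\pm y_d\le2$, and put $b=\chi_F-I\psi$. This proves (iii). ∎

### 3.3. Two cancellation lemmas

The correctors will be multiplied by a varying amplitude $\gamma$. A direct estimate of the terms near $\Gamma$ would lose half an order. The next two lemmas show that the error is controlled by $\|\nabla\gamma\|$ alone. In both, $\gamma$ is an $H^1$ function with bounded support on the model domain. It need not vanish on $\Gamma$.

**Lemma 3.4.** *Let $J$ be as in Lemma 3.3, and let $U=\{x:\operatorname{dist}(x,\operatorname{supp}\gamma)\le C\}$. For any admissible $w$,*
$$|(\bar\gamma J,Gw)|\lesssim\|\nabla\gamma\|\,\|Gw\|_U .$$

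*Proof.* *Step 1: splitting into slabs.* Apply Lemma 3.2 to $J$ and put
$$j_k=J1_{Z_k}+\Theta_{k+1}-\Theta_k\qquad(k\ge1).$$
Define $\Theta_{-k}$ and $j_{-k}$ in the same way on the lower half space, and put $j_0=J1_{\{|y_d|<1\}}+\Theta_1+\Theta_{-1}$. Negative indices are absent if $F\subset\partial\Omega$, and then the index $k=0$ is called exceptional.

One has $J=\sum_kj_k$, and $j_k$ is supported in $|y_d-k|\le2$. By Lemmas 3.2 and 3.3(i), the functional $\ell_k(w)=(j_k,Gw)_Y$ vanishes on all periodic vectors. For the exceptional index, it vanishes on the admissible periodic vectors. By (3.1) and telescoping, the tensors $M_k=\int_Yj_k\,dx$ have bounded partial sums.

Let $\gamma_{\nu,k}$ be the mean of $\gamma$ on $Q_{\nu,k}$. The Poincaré inequality bounds the differences of neighbouring means by the local norm of $\nabla\gamma$. It also gives
$$(\bar\gamma J,Gw)=\sum_{\nu,k}\gamma_{\nu,k}\,\ell_k(\tau^\nu w)+O\big(\|\nabla\gamma\|\,\|Gw\|_U\big). \tag{3.3}$$

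*Step 2: the structure of $\ell_k$.* Let $W_k(w)=D^{m-1}\pi$, where $\pi\in P_{m-1}$ minimizes $|w-I\pi|_{Q_{0,k}}$. For $v\in P_m$,
$$\ell_k(Iv)=M_k:D^mv,\qquad W_k(\delta_iIv)=D^{m-1}(t_i\cdot\nabla v).$$
Let $k$ be nonexceptional. Since $Ix_n^m$ is periodic, $M_k:D^mx_n^m=0$. The tensors $D^{m-1}(t_i\cdot\nabla v)$, $i<d$, determine $D^mv$ up to a multiple of $D^mx_n^m$. Hence there are tensors $c_{k,i}$, given by fixed bounded linear maps of $M_k$, such that
$$\ell_k'(w)=\ell_k(w)-\sum_{i<d}c_{k,i}:W_k(\delta_iw)$$
vanishes on $IP_m$. It also vanishes on periodic vectors. For the exceptional index, put $c_{0,i}=0$.

In all cases, Lemma 3.1(b) gives $|\ell_k'(w)|\lesssim\sum_i\|G\delta_iw\|_{B'}$ for admissible $w$, where $B'$ is a box around $Q_{0,k}$. By the Riesz theorem,
$$\ell_k(w)=\sum_{i<d}\Big[(g_{k,i},G\delta_iw)_{B'}+c_{k,i}:W_k(\delta_iw)\Big],\qquad\|g_{k,i}\|_{B'}\lesssim1. \tag{3.4}$$

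*Step 3: summation by parts.* Substitute (3.4) into (3.3) and fix $i$. The first term contributes
$$\sum_{\nu,k}(\gamma_{\nu-e_i,k}-\gamma_{\nu,k})\,(g_{k,i},G\tau^\nu w)_{B'},$$
which has the required bound by the Cauchy–Schwarz inequality.

For the second term, put $W_{\nu,k}=W_k(\tau^\nu w)$. If $w\in IP_{m-1}$, this tensor does not depend on $(\nu,k)$. So Lemma 3.1(a) bounds its differences between neighbouring cells by the local norm of $Gw$. Write $c_{k,i}=a_k-a_{k-1}$ with $a_{-1}=0$. The $a_k$ are bounded by Step 1. With
$$X_k=\sum_\nu\gamma_{\nu,k}(W_{\nu+e_i,k}-W_{\nu,k}),$$
the second term contributes $\sum_kc_{k,i}:X_k=\sum_ka_k:(X_k-X_{k+1})$. A tangential summation by parts shows
$$
\begin{aligned}
X_k-X_{k+1}={}&\sum_\nu(\gamma_{\nu,k}-\gamma_{\nu,k+1})(W_{\nu+e_i,k}-W_{\nu,k})\\
&+\sum_\nu(\gamma_{\nu-e_i,k+1}-\gamma_{\nu,k+1})(W_{\nu,k}-W_{\nu,k+1}).
\end{aligned}
$$
Each summand is a difference of $\gamma$ times a difference of $W$. The Cauchy–Schwarz inequality completes the proof. ∎

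**Lemma 3.5.** *For any $\varepsilon\in(0,\frac12)$, there is an admissible vector $z$, supported in the set $\{x:\operatorname{dist}(x,\operatorname{supp}\gamma)\le C+\varepsilon|x_n|\}$, such that*
$$\|Gz-\bar\gamma\,G\chi_F\|\le C_\varepsilon\|\nabla\gamma\|.$$

*Proof.* Write $\chi_F=b+I\psi$ as in Lemma 3.3(iii). Multiply the entries of $b$ on each subsimplex by the value of $\bar\gamma$ on one element containing it. The resulting vector $b'$ is admissible. By (A2) and the Poincaré inequality, $\|Gb'-\bar\gamma Gb\|\lesssim\|\nabla\gamma\|$.

Since $\psi$ may grow, its amplitude is smoothed at a growing scale. Let $\varphi$ be a mollifier supported in the unit ball, and for $|y_d|\ge1$ put
$$\tilde\gamma(x)=\int\gamma(x+\varepsilon|x_n|\xi)\,\varphi(\xi)\,d\xi .$$
Let $\mathcal M_K$ be the infimum over $K$ of the Hardy–Littlewood maximal function of $|\nabla\gamma|$, extended by zero if necessary. Differentiation of the kernel and the $L^1$ Poincaré inequality give, on $K$,
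$$|D^i\tilde\gamma|\le C_\varepsilon|x_n|^{1-i}\mathcal M_K\quad(1\le i\le r+1),\qquad|\tilde\gamma-\bar\gamma|\le C_\varepsilon\mathcal M_K\quad\text{if }|y_d|\le2 .$$
Recall that $GI$ annihilates $P_{m-1}$, and that $\psi^{(j)}=0$ for $j\ge m$ and $|y_d|\ge2$. Hence (A1), (A2) and the Leibniz rule yield
$$\|GI(\tilde\gamma\psi)-\bar\gamma\,GI\psi\|_K\lesssim\sum_{j=m}^{r+1}|(\tilde\gamma-\bar\gamma)\psi|_{j,\infty,K}\le C_\varepsilon\mathcal M_K .$$
The maximal operator is bounded on $L^2$, so $z=b'+I(\tilde\gamma\psi)$ has the stated properties. ∎

### 3.4. The global expansion

Return to the original scale. On $T\in\mathcal T_H$, for $q\in P_r$ and each facet $F=\{\lambda_F=0\}$ of $T$, define
$$E_0q=D^mq-GIq+G\chi_T,\qquad E_Fq=G\chi_F-G\chi_T,\qquad Eq=E_0q+\sum_{F\subset\partial T}E_Fq .$$
These fields are linear in $D^rq$. By (A4), $E_0q$ is $\Lambda_T$-periodic with mean zero. For $v\in H^r(T)$, define $E_0v$, $E_Fv$ and $Ev$ on each element by replacing $D^rq$ with $\overline{D^rv}$. By Lemma 3.3(ii), for any $x\in K\subset T$,
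$$\|E_0v\|_K\lesssim h_T^s|v|_{r,K},\qquad\|E_Fv\|_K\lesssim h_T^s\,e^{-cN\lambda_F(x)}|v|_{r,K}. \tag{3.5}$$

**Theorem 3.1.** *Suppose that (A1)–(A4) hold. Then*
$$\|D^mu-\sigma_h-Eu\|_\Omega\lesssim\mathcal E(u).$$

*Proof.* *Step 1: a partition of unity.* On $T$, let $\mu$ be the second smallest barycentric coordinate. It vanishes exactly on the faces of codimension two, and
$$\int_{T\cap\{N\mu\ge1\}}\mu^{-2}\,dx\lesssim|T|\ln N,\qquad\int_Te^{-cN\mu}\,dx\lesssim|T|N^{-2}. \tag{3.6}$$
Let $M\ge1$ be a constant to be fixed below. Let $\kappa$ equal $0$ for $N\mu\le M$, equal $1$ for $N\mu\ge2M$, and be linear in $\mu$ in between. With $F'$ running over the facets of $T$, put
$$\phi_F=\Big(2\min_{F'\ne F}\lambda_{F'}-\lambda_F\Big)_+,\qquad\theta_F=\kappa\,\frac{\phi_F}{\sum_{F'}\phi_{F'}} .$$
The denominator is at least $\mu$. Hence $\sum_F\theta_F=\kappa$ and $|\nabla\theta_F|\lesssim(H_T\mu)^{-1}$. Where $\lambda_F\le\mu/2$, one has $\theta_F=\kappa$. In particular, $\theta_F$ is continuous across $F$.

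On the support of $\theta_F$, the other coordinates satisfy $\lambda_{F'}\ge\frac12\max(\lambda_F,M/N)$. So a point $x$ of this support has distance at least $c(Mh_T+|x_n|)$ from the other facets of $T^\pm$. Fix $\varepsilon$ small and then $M$ large. For $\gamma$ supported in $\operatorname{supp}\theta_F$, the sets in Lemmas 3.4 and 3.5 then lie in $T^+\cup T^-$, away from those facets. Thus Lemma 3.4 applies to any $w\in V_h$, and the vector of Lemma 3.5, extended by zero, belongs to $V_h$.

*Step 2: the discrete error.* For $|\alpha|=r$, put $q_\alpha=x^\alpha/\alpha!$ and $\gamma_{F,\alpha}=\theta_F\,\partial^\alpha u$. Let $\chi_{T,\alpha}$, $\chi_{F,\alpha}$ and $J_{F,\alpha}$ be the objects of Subsection 3.2 for $q_\alpha$, and let $h_F=h_{T^+}$. In the original scale, the factor $\|\nabla\gamma\|$ in Lemmas 3.4 and 3.5 becomes $h_F^{s+1}\|\nabla\gamma\|$. By (3.6),
$$\sum_{F,\alpha}h_F^{2s+2}\|\nabla\gamma_{F,\alpha}\|^2\lesssim\mathcal E(u)^2. \tag{3.7}$$
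Below, $O(\mathcal E)$ denotes a field of $L^2$ norm at most $C\mathcal E(u)$. Assumptions (A1), (A2) and the Bramble–Hilbert lemma give
$$\Phi u=\sum_\alpha\overline{\partial^\alpha u}\,\Phi q_\alpha+O(\mathcal E),\qquad D^mu-GIu=\sum_\alpha\overline{\partial^\alpha u}\,(D^mq_\alpha-GIq_\alpha)+O(\mathcal E). \tag{3.8}$$
The elements of $T$ on which $\kappa\not\equiv1$ have total measure $O(|T|N^{-2})$. Therefore
$$\Phi u=X+\sum_{F,\alpha}\bar\gamma_{F,\alpha}J_{F,\alpha}+O(\mathcal E),\qquad\text{where }X=\sum_{F,\alpha}\bar\gamma_{F,\alpha}\,G\chi_{F,\alpha}.$$
Each $T$ is involved for only $d+1$ facets. So (A3), Lemma 3.4 and (3.7) show
$$|(G(Iu-u_h)-X,Gw)|\lesssim\mathcal E(u)\,\|Gw\|_\Omega\qquad\text{for all }w\in V_h .$$
Lemma 3.5 and (3.7) give $z\in V_h$ with $Gz=X+O(\mathcal E)$. The choice $w=Iu-u_h-z$ now yields
$$G(Iu-u_h)=X+O(\mathcal E). \tag{3.9}$$

*Step 3: removal of the cutoffs.* By (3.8) and (3.9), the field $Eu-(D^mu-\sigma_h)$ equals, up to $O(\mathcal E)$,
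$$\sum_\alpha\overline{(1-\kappa)\partial^\alpha u}\;G\chi_{T,\alpha}+\sum_{F\subset\partial T}\sum_\alpha\overline{(1-\theta_F)\partial^\alpha u}\;E_Fq_\alpha\qquad\text{on }T.$$
Where $\theta_F\ne1$, either $N\mu\le2M$ or $\lambda_F\ge\mu/2$. By (3.5), the norm of the last field on $K$ is therefore at most $Ch_T^s|u|_{r,\infty,T}\|e^{-cN\mu}\|_K$. The second bound in (3.6) completes the proof. ∎

## 4. Superconvergence of the postprocessed solution

Both operators below are least squares fits on patches, as in [24, 25]. A *block of size $l$* is a parallelotope formed by $l^d$ cells of $\mathcal T_T$, with $l$ cells in each direction. Put $T_a=\{x:N\lambda_i(x)\ge a\text{ for all }i\}$.

Suppose that $N\ge C(a+l)$. Any $x\in T$ lies within distance $C(a+l)h_T$ of a block of size $l$ contained in $T_a$. If $x\in T_a$, the distance can be reduced to $Clh_T$. Both facts follow by moving $x$ towards the barycentre of $T$.

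### 4.1. A postprocessing with bounded patches

Let $\omega\subset T$ be a block of size $l$. By (3.5) and an inverse inequality,
$$\|Eq\|_\omega\le Cl^{-s}\|D^mq\|_\omega\qquad\text{for all }q\in P_r .$$
Fix $l$, independently of $N$, such that $Cl^{-s}\le\frac12$.

**Definition 1.** For each element $K\subset T$, choose a block $\omega_K\subset T$ of size $l$ within distance $Clh_T$ of $K$. Given a field $\sigma$, put $R_h\sigma|_K=D^mq$, where $q\in P_r$ minimizes $\|\sigma-(D^mq-Eq)\|_{\omega_K}$.

By the choice of $l$, the field $R_h\sigma$ is uniquely determined, and
$$\|R_h\sigma\|_K\lesssim\|\sigma\|_{\omega_K},\qquad R_h(D^mq-Eq)=D^mq\quad\text{for all }q\in P_r. \tag{4.1}$$

**Theorem 4.1.** *Suppose that (A1)–(A4) hold. Then*
$$\|D^mu-R_h\sigma_h\|_\Omega\lesssim\mathcal E(u).$$

*Proof.* Let $\tilde\omega_K$ be the intersection of $T$ with a ball of radius $Clh_T$, centred in $K$, that contains $K$ and $\omega_K$. This set is convex and contains a ball of comparable radius. So there is $q\in P_r$ with
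$$|u-q|_{j,\tilde\omega_K}\lesssim(lh_T)^{r+1-j}|u|_{r+1,\tilde\omega_K}\qquad(j\le r).$$
Put $\rho=D^mu-\sigma_h-Eu$. By (4.1), on $K$,
$$D^mu-R_h\sigma_h=D^m(u-q)-R_h\big(D^m(u-q)-E(u-q)-\rho\big).$$
Together with (3.5) and (4.1), this gives
$$\|D^mu-R_h\sigma_h\|_K\lesssim(lh_T)^{s+1}|u|_{r+1,\tilde\omega_K}+\|\rho\|_{\omega_K}. \tag{4.2}$$
The sets $\tilde\omega_K$ have bounded overlap. Summation and Theorem 3.1 complete the proof. ∎

### 4.2. A postprocessing independent of the element

The weights of $R_h$ involve the correctors. These can be avoided, because $E_0q$ has zero cell means and $E_Fq$ decays exponentially. Put $L=\lceil(\ln N)^2\rceil$.

**Definition 2.** Cover $T$ by a grid of blocks of size $L$, and split those contained in $T_L$ into cells. For each resulting tile $D$, of size $l\in\{1,L\}$, choose a block $\omega_D\subset T_L$ of size $(s+1)l$ within distance $Clh_T$ of $D$. On $D\cap T$, let $R_h^*\sigma$ be the $\mathbb S$-valued polynomial of degree at most $s$ whose means over the cells of $\omega_D$ best fit those of $\sigma$ in the least squares sense.

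This operator depends only on the mesh and on $s$. Its cost is proportional to the number of elements.

**Theorem 4.2.** *Suppose that (A1)–(A4) hold with $p>2$. Then*
$$\|D^mu-R_h^*\sigma_h\|_\Omega\lesssim\mathcal E(u).$$

*Proof.* In one variable, a polynomial of degree at most $s$ is determined by its means on $s+1$ consecutive intervals. By tensor products, it is determined in $d$ variables by its cell means on $\omega_D$. The corresponding norm equivalence is uniform in $l$, since the cell means approximate the polynomial with relative error $O(1/l)$. Hence
$$\|R_h^*\sigma\|_{D\cap T}\lesssim\|\sigma\|_{\omega_D},\qquad R_h^*(D^mq-E_0q)=D^mq\quad\text{for all }q\in P_r .$$
Define $\tilde\omega_D$ in the same way as $\tilde\omega_K$. The proof of (4.2), with $E_0$ in place of $E$, gives
$$\|D^mu-R_h^*\sigma_h\|_{D\cap T}\lesssim(lh_T)^{s+1}|u|_{r+1,\tilde\omega_D}+\|\rho\|_{\omega_D}+\sum_F\|E_Fu\|_{\omega_D}.$$
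The sets $\tilde\omega_D$ again have bounded overlap. By (3.5) and $e^{-cL}\lesssim N^{-1}$,
$$\|E_Fu\|_{T_L}\lesssim h_T^{s+1}H_T^{d/2-1}|u|_{r,\infty,T}.$$
The sets $\tilde\omega_D$ with $l=L$ lie in a strip along $\partial T$ of measure $O(|T|L/N)$. Hölder's inequality shows
$$\sum_{D:\ l=L}L^{2s+2}|u|^2_{r+1,\tilde\omega_D}\lesssim L^{2s+2}(L/N)^{1-2/p}\,|T|^{1-2/p}|u|^2_{r+1,p,T}.$$
Since $p>2$, the factor $L^{2s+2}(L/N)^{1-2/p}$ is bounded. Summation and Theorem 3.1 complete the proof. ∎

**Remark 4.1.** Fix $\mathcal T_H$. Suppose that $D^ru\not\equiv0$ and that $\sigma_h$ is of degree less than $s$ on each element. Local polynomial approximation then gives $\|D^mu-\sigma_h\|_\Omega\ge c(u)h^s$ for small $h$. Hence $\|R_h\sigma_h-\sigma_h\|_\Omega$ is an asymptotically exact error estimator, with effectivity index $1+O(h|\ln h|^{1/2})$. The same holds for $R_h^*$ if $p>2$.

## 5. Superconvergence for conforming, nonconforming and mixed elements

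In each case below, the inequalities of (A1) and (A2) follow by scaling and compactness of the set of shape-regular simplices. It suffices to know that the kernel of $G$ on $K$ is $IP_{m-1}$, and that the degrees of freedom on one facet determine a polynomial in $P_{m-1}$. The second fact is immediate in all cases. The first is immediate except for the mixed elements.

### 5.1. Conforming elements

Let $Gw$ be the $m$-th derivative of the finite element function with degrees of freedom $w$, and put $\Phi v=GIv-D^mv$. Then (A3) is the Galerkin orthogonality. All fields in (A4) are $m$-th derivatives of periodic $H^m_{\rm loc}$ functions, so they have mean zero. This covers the Lagrange elements, and the Argyris and Hsieh–Clough–Tocher elements in the plane.

### 5.2. The CR element and the Morley element

Here $m=1$ or $m=2$, the shape functions are $P_m$, and $r=m+1$. The degrees of freedom of the Morley element in $\mathbb R^d$ are the means of the normal derivative on facets and the means of the function on faces of codimension two [23].

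Let $G$ be the piecewise $m$-th derivative. The mean $(D^{m-1}w)_e$ on a facet $e$ is determined by the degrees of freedom on $e$. By Green's formula, $GIv=\overline{D^mv}$, and $Gw$ has mean zero for periodic $w$.

For $m=2$, let $w^e$ be the affine function on $e$ that has the same means as $w$ on the facets of $e$. Define the constant $\Phi v|_K$ by requiring, for all $w\in P_m$,
$$(\Phi v,\nabla w)_K=\sum_{e\subset\partial K}\int_e\partial_nv\,\big(w-(w)_e\big)\qquad(m=1), \tag{5.1}$$
$$(\Phi v,D^2w)_K=\sum_{e\subset\partial K}\int_e\Big[(D^2v\,n)\cdot\big(\nabla w-(\nabla w)_e\big)-\partial_n\Delta v\,(w-w^e)\Big]\qquad(m=2). \tag{5.2}$$
Each facet term vanishes if $w\in P_{m-1}$ or $v\in P_m$. So $\Phi$ is well defined and satisfies (A1) with $p=2$. For $w\in V_h$, the subtracted quantities are single valued and vanish on $\partial\Omega$. Integration by parts then gives (A3).

It remains to check (A4) for $\Phi q$. Let $v=q\in P_{m+1}$, and let $w\in P_m$ be a global polynomial. A translation changes $q$ by an element of $P_m$ and $w$ by an element of $P_{m-1}$. So each facet term is translation invariant. It also changes sign with $n$. The terms therefore cancel in pairs over a cell, which proves (A4).

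### 5.3. The RT and Brezzi–Douglas–Marini elements

Let $\Sigma(K)$ be $RT_k$ with $k\ge0$, or $BDM_k$ with $k\ge2$, and let $\Pi$ be its canonical interpolation [8]. Put $m=1$ and $r=k+2$. In the hybridized form [2], a vector consists of polynomials $w_K\in\operatorname{div}\Sigma(K)$ and $w_e\in P_k(e)$, and $I$ consists of $L^2$ projections. Define $Gw|_K\in\Sigma(K)$ by
$$(Gw,\tau)_K=-(w_K,\operatorname{div}\tau)_K+\sum_{e\subset\partial K}(w_e,\tau\cdot n)_e\qquad\text{for all }\tau\in\Sigma(K).$$
The solution of $(Gu_h,Gw)=\sum_K(f,w_K)_K$ gives the mixed approximation $\sigma_h=Gu_h$ of $\nabla u$.

The right-hand side of the definition equals $(\nabla w_K,\tau)_K+\sum_e(w_e-w_K,\tau\cdot n)_e$. By the degrees of freedom of $\Sigma(K)$, the kernel of $G$ thus consists of constants. Moreover, $GIv$ is the $L^2$ projection of $\nabla v$ onto $\Sigma(K)$. The commuting property of $\Pi$ gives $(\Pi\nabla u,Gw)=\sum_K(f,w_K)_K$. So (A3) holds with $\Phi v=\nabla v-\Pi\nabla v$.

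Testing with constant $\tau$ proves (A4) for $Gw$ and $\nabla q-GIq$. Except for $RT_0$, the operator $\Pi$ preserves element means, which proves (A4) for $\Phi q$. For $RT_0$ and $q\in P_2$, the field $\Phi q$ is divergence free on $K$. Green's formula shows that it satisfies (5.1) for affine $w$, so (A4) follows from Subsection 5.2.

### 5.4. The HHJ element

Let $d=m=2$, $k\ge0$ and $r=k+3$. In the hybridized form, a vector consists of a continuous piecewise $P_{k+1}$ function $w$ and of polynomials $\vartheta\in P_k(e)$ that represent the normal derivative. The operator $I$ takes the vertex values, the edge moments of degree at most $k-1$, the interior moments of degree at most $k-2$, and the projection of $\partial_nv$. Define $Gw|_K\in P_k(K;\mathbb S)$ by
$$(Gw,\tau)_K=(D^2w,\tau)_K-(\partial_nw-\vartheta,\tau_{nn})_{\partial K}\qquad\text{for all }\tau\in P_k(K;\mathbb S).$$
The solution of $(Gu_h,Gw)=(f,w)$ gives the HHJ approximation $\sigma_h=Gu_h$ of $D^2u$.

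The canonical interpolation $\Pi$ is defined by the edge moments of $\tau_{nn}$ of degree at most $k$ and the interior moments of degree at most $k-1$. These degrees of freedom show that the kernel of $G$ is $IP_1$. Integration by parts shows that $GIv$ is the $L^2$ projection of $D^2v$, and that $(\Pi D^2u,Gw)=(f,w)$. So (A3) holds with $\Phi v=D^2v-\Pi D^2v$.

Assumption (A4) follows as in Subsection 5.3, except for $\Phi q$ when $k=0$. In that case, let $q\in P_3$ and $w\in P_2$, and let $z$ be $w$ minus its linear interpolation on $K$. The tangential derivative of $z$ has mean zero on each edge. Hence
$$(D^2q,D^2w)_K=\int_{\partial K}\big[(D^2q\,n)\cdot\nabla z-z\,\partial_n\Delta q\big],\qquad(\Pi D^2q,D^2w)_K=\sum_e\int_e(D^2q\,n)\cdot(\nabla z)_e .$$
The difference is the right-hand side of (5.2), so (A4) again follows from Subsection 5.2.

These verifications prove the following result.

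**Theorem 5.1.** *Theorems 3.1 and 4.1, and in particular (1.1), hold for the elements in the table with any $p\ge2$. Theorem 4.2 holds for them with any $p>2$. For the Lagrange elements, it is required in addition that $(k+2)p>d$.*

| Element | $d$ | $m$ | Order $s$ of $\sigma_h$ | Order after postprocessing, up to the logarithm |
|---|---|---|---|---|
| CR | any | 1 | 1 | 2 |
| Morley | any | 2 | 1 | 2 |
| Lagrange $P_k$, $k\ge1$ | any | 1 | $k$ | $k+1$ |
| $RT_k$, $k\ge0$; $BDM_k$, $k\ge2$ | any | 1 | $k+1$ | $k+2$ |
| HHJ of degree $k\ge0$ | 2 | 2 | $k+1$ | $k+2$ |
| Hsieh–Clough–Tocher | 2 | 2 | 2 | 3 |
| Argyris | 2 | 2 | 4 | 5 |

**Remark 5.1.** In the plane, the assumption $D^mu\in H^{5/2}$ of [15] implies the regularity used here for $s=1$, with $p=4$. Both operators therefore attain the order $h^2|\ln h|^{1/2}$ on all three families of meshes tested in [15].

### 5.5. Remark for graded meshes

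Since the constants do not depend on the number of elements of $\mathcal T_H$, singular solutions can be treated as well. Let $\Omega$ be a polygon, $m=1$ and $f\in C^\infty(\overline\Omega)$. Let $\varrho$ be the distance to the nearest corner. All angles are less than $2\pi$, so the theory of corner singularities [13] gives $|D^ju|\le C_j\varrho^{1/2-j}$ for all $j\ge0$.

Let $\mathcal T_H$ be geometrically graded with $\ell=\lceil2(k+1)\log_2N\rceil$ levels. This means that $H_T\approx2^{-\ell}$ if $T$ touches a corner, and $H_T\approx\varrho$ on all other $T$.

**Theorem 5.2.** *Let $u_h$ be the Lagrange solution of degree $k$ on $\mathcal T_h$, and let $n_h=\dim V_h$. Then, with $C$ independent of $N$,*
$$\|\nabla u-R_h\nabla u_h\|_\Omega\le C\,n_h^{-(k+1)/2}(\ln n_h)^{(k+2)/2}.$$
*The same holds for $R_h^*$.*

*Proof.* Let $\eta$ be a smooth cutoff with $|D^j\eta|\le C_j\varrho^{-j}$. Let it equal $1$ on the triangles of $\mathcal T_H$ that touch a corner, and vanish for $\varrho\ge C2^{-\ell}$. The error is linear in $u$, so $\eta u$ and $(1-\eta)u$ can be treated separately.

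The Ritz projection and the postprocessing are stable. Hence $\eta u$ contributes at most
$$C|\eta u|_{1,\Omega}\le C2^{-\ell/2}\le CN^{-k-1}.$$
For the other part, apply Theorems 4.1 and 4.2 with $p=\infty$. By (2.1),
$$\mathcal E((1-\eta)u)^2\le CN^{-2k-2}(\ln N)\sum_TH_T\le CN^{-2k-2}\ln N .$$
Since $n_h$ is comparable to $N^2\ln N$, the proof is complete. ∎

## 6. An example in three dimensions

The planar analysis of [15, 19] rests on the estimate $\|\sigma_h-\Pi\nabla u\|_\Omega=O(h^2|\ln h|^{1/2})$ for $RT_0$. This section shows that the estimate is false on the standard tetrahedral mesh. Divide $\Omega=(0,1)^3$ into cubes of side $h$, and divide each cube into the six tetrahedra around its diagonal in the direction $(1,1,1)$.

**Theorem 6.1.** *Suppose that $u\in C^3(\overline\Omega)\cap H_0^1(\Omega)$, and let $\sigma_h$ be the $RT_0$ solution on this mesh. Then*
$$\liminf_{h\to0}\,h^{-1}\|\sigma_h-\Pi\nabla u\|_\Omega\ge\frac1{12\sqrt3}\,\|\partial_1^2u-\partial_2^2u\|_\Omega .$$

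*Proof.* Consider an interior edge in the direction $(1,1,0)$, translated so that it joins $0$ and $h(1,1,0)$. Put
$$a_1=h(1,0,0),\quad a_2=h(1,1,1),\quad a_3=h(0,1,0),\quad a_4=h(0,0,-1),\quad a_5=a_1 .$$
The four tetrahedra $K_j$ around the edge have $a_j$ and $a_{j+1}$ as their other vertices. Let $\tau=(a_{j+1}-a_j)/h$ on $K_j$, and $\tau=0$ elsewhere. This field is tangent to the outer faces, and its fluxes through the inner faces match. So it is a divergence free $RT_0$ field, and $\|\tau\|^2=4h^3/3$. The mixed equations give
$$(\sigma_h-\Pi\nabla u,\tau)=(\nabla u-\Pi\nabla u,\tau).$$

Let $q$ be a quadratic polynomial with Hessian $A$, and let $b_i$ be the vertices of a tetrahedron $K$ relative to its centroid. By the divergence theorem, the mean of $\nabla q-\Pi\nabla q$ on $K$ is
$$c_K=\frac13\sum_{i=0}^3(\nabla\lambda_i\cdot Ab_i)\,b_i .$$
On $K_1=\{h\ge x_1\ge x_2\ge x_3\ge0\}$, this yields
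$$c_{K_1}\cdot\tau=\frac h{12}\big(-3A_{11}-A_{22}+4A_{33}+A_{12}+A_{13}+A_{23}\big).$$
The value on $K_2$ is obtained by exchanging the indices $1$ and $2$ and changing the sign. By reflection in the midpoint of the edge, $K_3$ and $K_4$ give the same values as $K_1$ and $K_2$. Since $|K_j|=h^3/6$, Taylor's theorem shows
$$(\sigma_h-\Pi\nabla u,\tau)=\frac{h^4}{18}\,(\partial_2^2u-\partial_1^2u)(0)+O(h^5).$$
The fields $\tau$ of different edges have supports with disjoint interiors. Apart from the boundary, there is one such edge for each cube. Bessel's inequality and a Riemann sum give
$$\|\sigma_h-\Pi\nabla u\|_\Omega^2\ge\frac{h^2}{432}\,\|\partial_1^2u-\partial_2^2u\|_\Omega^2-O(h^3),$$
which completes the proof. ∎

This mesh is the Freudenthal refinement of six tetrahedra. By Theorem 5.1, the postprocessed $RT_0$ and CR solutions on it nevertheless converge with the order $h^2|\ln h|^{1/2}$.
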